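# Two-Torsion Beyond Amphicheirality in the Filtered Knot Concordance Group

Claude

*Autonomous unpublished manuscript*

A knot is *amphicheiral* if it is equivalent to its reversed mirror image. Gordon asked whether every element of order 2 in the concordance group $\mathcal C$ contains such a knot. We show that the answer is no in every quotient of $\mathcal C$ by a term of the Whitney tower or solvable filtration.

**0.1 Theorem.** *For every $h$ there are knots $K_p\subset S^3$, one for each odd prime $p$, with the following properties.*

1. *Each $K_p\# K_p$ bounds a symmetric Whitney tower of height $h$ in $B^4$.*
2. *No nonempty sum of distinct $K_p$ is algebraically concordant to an amphicheiral knot in $S^3$, or to a rationally slice knot.*

Write $\mathcal F_n$ for the subgroup of $n$-solvable knots.

**0.2 Corollary.** *For every $n\ge1$, the group $\mathcal C/\mathcal F_n$ contains a subgroup $\mathbf Z_2^\infty$ in which no nonzero element is represented by an amphicheiral knot.*

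The knots $K_p$ vary with $h$. They approximate fixed knots in homology spheres that have order exactly 2, and these knots give a result that involves no filtration.

**0.3 Theorem.** *There are amphicheiral knots in integral homology spheres that are not rationally slice. They generate a subgroup $\mathbf Z_2^\infty$ of the group of knots in integral homology spheres modulo rational concordance, in both the smooth and the topological category.*

By contrast, every amphicheiral knot in $S^3$ is rationally slice [Ka, DLS].

The Alexander polynomial detects all of this, and we determine exactly which polynomials can arise. A *symmetric prime* is a nonconstant irreducible $g\in\mathbf Z[t]$ with $g(1)=\pm1$ and $g(t)\doteq g(t^{-1})$. If $\tau$ is a root, $\mathbf Q(\tau)$ has an involution with $\bar\tau=\tau^{-1}$. For $j\geq 1$, we say that $g$ has *level* $j$ if
$$\tau=s^{2^j}\quad\text{for some } s\in\mathbf Q(\tau)\text{ with } s\bar s=-1 .$$

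**0.4 Theorem.** *A symmetric prime has odd exponent in the Alexander polynomial of some amphicheiral knot in a homology sphere if and only if it has level $j$ for some $j\ge1$.*

In $S^3$ such a prime always has level 1, by a theorem of Hartley.

These results do not settle Gordon's question for $\mathcal C$ itself. They show that obstructions which vanish on some $\mathcal F_n$ cannot settle it affirmatively, even at the level of algebraic concordance.

## 1 Introduction

The only known torsion in $\mathcal C$ comes from amphicheiral knots. Fox and Milnor [FM] asked whether torsion of any order other than 2 exists, and Gordon [G] asked whether amphicheiral knots account for all elements of order 2.

Levine's algebraic concordance group [L2] has much more torsion. Coray and Michel [CM] found algebraic classes of order 2 that contain no amphicheiral knot. Livingston and Naik [LN] then showed that Casson-Gordon invariants [CG] can force a knot of finite algebraic order to have infinite order, for reasons depending only on its Alexander polynomial.

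This suggests a program. Hartley and Kawauchi [HK, H] proved that an amphicheiral knot in $S^3$ satisfies
$$\Delta(t^2)\doteq f(t)f(t^{-1}).$$
If Gordon's question has a positive answer, every knot of order 2 satisfies this condition. One might hope to prove that with Casson-Gordon invariants, or with the higher-order invariants of Cochran, Orr and Teichner [COT].

We show that this cannot be done. Hartley's condition depends on the Smith conjecture: it fails for knots in homology spheres that are the fixed set of the square of an orientation-reversing symmetry. A theorem of Davis [D1, D2] then transfers the failure to $S^3$, modulo any term of the filtration.

The closest earlier work is as follows.

- The analogue of Corollary 0.2 for the algebraic concordance group is the result of [CM].
- Cochran, Harvey and Leidy [CHL] found 2-torsion at every stage of the solvable filtration, using amphicheiral knots.
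- Boyle and Chen [BC] realized the Hartley-Kawauchi polynomials in $S^3$, and considered the double branched covers of amphicheiral knots of determinant one. Our simplest examples are branch curves in covers of this kind.
- Rational concordance is developed in [CO, C]. Whether knots in $S^3$ give torsion in it is asked in [Lee]. Theorem 0.3 concerns the larger group of knots in homology spheres.

**Outline.** Section 2 collects the results we use. Section 3 constructs amphicheiral knots in homology spheres, and Section 4 transfers them to $S^3$. Section 5 treats one example by hand. Section 6 proves Theorems 0.1 and 0.3, and Section 7 proves Theorem 0.4. Section 8 contains the corollaries.

## 2 Concordance and Whitney Towers

Homology spheres are integral and oriented, and knots are oriented. Four-dimensional statements refer to the topological locally flat category unless we say otherwise.

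A knot $J\subset Y$ is *amphicheiral* if some diffeomorphism of $Y$ preserves $J$ and reverses the orientations of both $Y$ and $J$. Such a map preserves the meridian and reverses the longitude. The knot $J\#J$ then bounds a smooth disk in the homology ball $(Y- B^3)\times[0,1]$.

**2.1 Norms.** A Laurent polynomial is a *norm* if it equals $f(t)f(t^{-1})$ up to a unit of $\mathbf Q[t^{\pm1}]$. Every symmetric irreducible factor of a norm has even exponent. If $\Delta(t)$ is a norm, so is $\Delta(t^c)$. We use three known facts.

(a) If two knots are algebraically concordant, the product of their Alexander polynomials is a norm [L2].

(b) If $K\subset S^3$ is amphicheiral, then $\Delta_K(t^2)$ is a norm [H].

(c) If a knot in a homology sphere is *rationally slice*, that is, bounds a disk in a rational homology ball, then $\Delta(t^c)$ is a norm for some $c\ge1$ [CO, C].

Fact (c) is the Fox-Milnor argument applied to the disk exterior. Here $c$ is the divisibility of the meridian in its first homology modulo torsion.

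**2.2 Whitney towers.** A *symmetric Whitney tower of height $h$* is a sequence $T_0,\dots,T_h$ of framed immersed surfaces. For $i\geq 1$, the surface $T_i$ consists of Whitney disks pairing the double points of $T_{i-1}$, with interiors disjoint from all earlier stages.

A knot bounding such a tower of height $n+2$ is $n$-solvable [COT, Theorem 8.12]. A 1-solvable knot has metabolic rational Blanchfield form [COT, Theorem 4.4], so its Alexander polynomial is a norm. These arguments apply equally to towers in contractible 4-manifolds; see [D2]. For $n\geq 1$, knots in $\mathcal F_n$ are algebraically slice.

**2.3 Theorem** (Davis [D2]). *Let $J$ be a knot in a homology sphere $Y$, and let $h\geq 1$. There are a knot $K\subset S^3$ and a simply connected homology cobordism $W$ from $Y$ to $S^3$ in which $J$ and $K$ cobound an immersed annulus. The annulus has a framing extending the zero framings, and it extends to a symmetric Whitney tower of height $h$.*

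## 3 Amphicheiral Knots from Nonorientable Manifolds

We carry out Levine's realization of Alexander polynomials [L1] in a solid Klein bottle, and then pass to an orientable cyclic cover.

**3.1 Theorem.** *Let $F\in\mathbf Z[s^{\pm1}]$ satisfy $F(-s^{-1})=F(s)$, and let $n$ be a positive even integer with $\prod_{\zeta^n=1}F(\zeta)=\pm1$. There is an amphicheiral knot $J$ in a homology sphere with*
$$\Delta_J(s^n)\doteq\prod_{\zeta^n=1}F(\zeta s).$$

**Proof.** Write $F=\sum c_ks^k$, so that $c_{-k}=(-1)^kc_k$. Let $s$ act on $T=D^2\times\mathbf R$ by
$$s(x,y,u)=(x,-y,u+1).$$

Start with a small unknotted circle in $T/\langle s\rangle$. Pushing a finger $k$ times around the core and clasping it with the circle changes the linking number of the lifts $\gamma_0$ and $\gamma_k=s^k\gamma_0$ by $\pm1$. Either sign is available. We therefore obtain a null-homotopic knot with
$$\operatorname{lk}(\gamma_0,\gamma_k)=(-1)^kc_k$$
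for $k>0$. Since $s$ reverses orientation, $\operatorname{lk}(\gamma_0,\gamma_{-k})=(-1)^k\operatorname{lk}(\gamma_k,\gamma_0)$. So the formula also holds for $k<0$. Give $\gamma_0$ the framing $c_0$.

Equivariant surgery on all the lifts gives a manifold $T'$ on which $s$ acts freely. Its first homology is generated by the positive meridians $m_k$ of the $\gamma_k$. We have $sm_k=-m_{k+1}$, so $m_k=(-s)^km_0$. The surgery relation along $\gamma_0$ is
$$\sum_k(-1)^kc_k\,m_k=F(s)\,m_0=0,$$
and the other relations are its translates. Thus $H_1(T')=\mathbf Z[s^{\pm1}]/(F)$.

The quotient $X=T'/\langle s^n\rangle$ is compact and orientable, with torus boundary. By hypothesis $H_1(T')/(s^n-1)=0$. Hence $H_1(X)=\mathbf Z$, generated by the boundary curve
$$\mu=\{(1,0)\}\times\mathbf R/n\mathbf Z .$$
Dehn filling along $\mu$ gives a homology sphere $Y$. Let $J$ be the core of the filling.

The map $s$ reverses the orientation of $X$. It acts affinely on $\partial X$, preserving the oriented curve $\mu$ and reversing $\partial D^2$. It therefore extends over $Y$ and reverses $J$.

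Finally, $T'$ is the infinite cyclic cover of $X$, with deck transformation $t=s^n$. The roots of $\Delta_J$ are the $n$th powers of the roots of $F$, with multiplicity. This is the stated formula. $\square$

When $4$ divides $n$, the map $s^{n/2}$ is an orientation-preserving involution of $Y$ with fixed set $J$. The Smith conjecture prohibits this for a nontrivial knot in $S^3$.

## 4 From Homology Spheres to $S^3$

**4.1 Theorem.** *Let $J$ be an amphicheiral knot in a homology sphere $Y$, and let $h\ge3$. There is a knot $K\subset S^3$ such that $K\#K$ bounds a symmetric Whitney tower of height $h$ in $B^4$, and $\Delta_K\Delta_J$ is a norm.*

**Proof.** Take $K$, $W$ and the annulus $A$ from Theorem 2.3. Choose an arc on $A$ joining its two boundary circles and missing the double points and the Whitney arcs. Removing a neighborhood of this arc from $W$ shows that $K\#-J$ bounds a tower of height $h$ in a contractible manifold. By 2.2, $\Delta_K\Delta_J$ is a norm.

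Next glue two copies of $(W,A)$ along $(Y,J)$, using the amphicheiral symmetry. The symmetry reverses both orientations, so the result is an oriented pair $(V,A')$ whose oriented boundary is two copies of $(S^3,K)$. It also preserves the zero framing, so $A'$ is framed.

The manifold $V$ is simply connected and has the homology of $S^3\times[0,1]$. The two towers lie in different halves of $V$. Together they form a tower of height $h$ on $A'$.

As before, remove a neighborhood of an arc on $A'$ joining its ends. What remains is a contractible manifold with boundary $S^3$, which is $B^4$ by Freedman's theorem [FQ]. It contains a tower of height $h$ bounded by $K\#K$. $\square$

## 5 The Main Theorem: A First Example

Take $n=4$ and
$$F(s)=1+a(s+s^{-1})(s^2-s^{-2}),$$
where $a$ is an integer. Then $F(-s^{-1})=F(s)$, and $F(\zeta)=1$ whenever $\zeta^4=1$. Put $y=t-2+t^{-1}$. Multiplying out the product in Theorem 3.1 gives an amphicheiral knot $J$ with
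$$\Delta_J(t)\doteq(1-2a^2y)^2-a^4y^2(y+4)=1-4a^2y-a^4y^3 .$$

**5.1 Theorem.** *For $a=1$, the polynomial $\Delta_J(t^2)$ is not a norm.*

**Proof.** With $v=t+t^{-1}$ we have
$$\Delta_J(t^2)\doteq\bigl(1-(v^2-4)(2+v)\bigr)\bigl(1-(v^2-4)(2-v)\bigr).$$
Modulo 5, $v=1$ is a simple root of the first factor and is not a root of the second. Hence $t^2-t+1$, which is symmetric and irreducible modulo 5, divides $\Delta_J(t^2)$ exactly once modulo 5.

A primitive integral norm factors as $\pm t^kf(t)f(t^{-1})$ over $\mathbf Z$, by Gauss's lemma. In such a product the exponent would be even. $\square$

Theorem 4.1 now gives, for each $h\geq3$, a knot $K\subset S^3$ whose double $K\#K$ bounds a tower of height $h$. The product $\Delta_K\Delta_J$ is a norm, so $\Delta_K(t^2)$ is not. By 2.1, $K$ is not algebraically concordant to an amphicheiral knot in $S^3$.

To obtain independence, and to exclude rationally slice knots, we must control $\Delta_J(t^c)$ for all $c$ at once.

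## 6 The General Case

Let $p$ be an odd prime, let $n=2^j\ge4$, and put $N=n/2$. Define
$$F(s)=1+p\,(s+s^{-1})(s^N-s^{-N}).$$
The hypotheses of Theorem 3.1 hold. Call the resulting knot $J_{p,j}$ and its Alexander polynomial $\Delta_{p,j}$.

**6.1 Theorem.** *The polynomial $\Delta_{p,j}$ is a symmetric prime of level $j$ and of no other level. Its roots are $\ell$-adic units for every prime $\ell\ne p$. For every $c\geq1$, the polynomial $\Delta_{p,j}(t^{nc})$ has a symmetric irreducible factor of exponent one, with a root that is not a $p$-adic unit.*

**Proof.** Put $z=s-s^{-1}$. The polynomial $(s+s^{-1})(s^N-s^{-N})$ is invariant under $s\mapsto-s^{-1}$ and vanishes at $s=1$. Hence $F=f(z)$, where $f=1+pq(z)$ and $q\in\mathbf Z[z]$ is monic of degree $N+1$ with $q(0)=0$. The reversed polynomial of $f$ is Eisenstein at $p$, so $f$ is irreducible.

Now let $s$ denote a root of $F$, let $z=s-s^{-1}$, and set $E=\mathbf Q(s)$.

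Modulo 2 we have $f(z)\equiv z^{N+1}+1$, and $1$ is a simple root because $N+1$ is odd. By Hensel's lemma, $\mathbf Q(z)$ embeds in $\mathbf Q_2$ with $z\equiv1$. The polynomial $x^2-zx-1$ then reduces to $x^2+x+1$, so it has no root in $\mathbf Q(z)$.

Thus $E$ has degree $2(N+1)$, the polynomial $F$ is irreducible, and $E$ has an involution with $\bar s=-s^{-1}$. Since $f$ has odd degree it has a real root, and the corresponding roots of $x^2-zx-1$ are real. So $E$ has a real embedding, and in particular $i\notin E$.

The extreme coefficients of $F$ are $\pm p$. Its constant coefficient is $1$, and the others are divisible by $p$. This shows that its roots are units at all $\ell\neq p$. At $p$, the Newton polygon has two segments, each of length $N+1$, with slopes $\pm1/(N+1)$. Hence $E$ has a prime $\mathfrak p$ over $p$, of ramification index $N+1$, at which $s$ is a uniformizer.

Let $\tau=s^n$. At $\mathfrak p$ it has valuation $n/(N+1)$, normalized so that $p$ has valuation 1. This fraction is in lowest terms, so $\tau$ has at least $N+1$ conjugates of positive valuation. Since $\tau$ is conjugate to $\tau^{-1}$, it has as many of negative valuation. Therefore $\mathbf Q(\tau)=E$, and $\Delta_{p,j}$ is irreducible of level $j$.

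Suppose it had a second level, with corresponding element $s'$. The only roots of unity in $E$ are $\pm1$. So one of $s,s'$ would be, up to sign, an even power of the other, and would have norm $+1$. This is impossible.

For the last assertion, extend the involution to $E(i)$ so that it fixes $i$, and put $\omega=is$. Then
$$\bar\omega=-is^{-1}=\omega^{-1},\qquad \omega^n=\tau ,$$
where the second equation uses $4\mid n$. Because $p$ is odd, $E(i)/E$ is unramified at $\mathfrak p$, so $\omega$ is a uniformizer at a prime of $E(i)$. By Eisenstein's criterion, $x^c-\omega$ is irreducible over $E(i)$.

Let $\theta$ be a root of $x^c-\omega$. The involution carries this polynomial to $x^c-\omega^{-1}$, which has $\theta^{-1}$ as a root. It therefore extends to an automorphism of $E(i,\theta)$ taking $\theta$ to $\theta^{-1}$. Hence the minimal polynomial of $\theta$ over $\mathbf Q$ is symmetric.

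Since $\theta^{nc}=\tau$, this minimal polynomial divides $\Delta_{p,j}(t^{nc})$, which has no repeated roots. Finally, $\theta$ has positive valuation at a prime over $p$. $\square$

Write $J_p=J_{p,2}$ and $\Delta_p=\Delta_{p,2}$. By Section 5,
$$\Delta_p\doteq1-4p^2y-p^4y^3.$$

**6.2 Corollary.** *Let $S$ be a finite nonempty set of odd primes, and put $\Delta_S=\prod_{p\in S}\Delta_p$. For every $c\geq 1$, the polynomial $\Delta_S(t^{4c})$ has a symmetric irreducible factor of exponent one. In particular, $\Delta_S(t^c)$ is never a norm.*

**Proof.** Choose $p\in S$ and take the factor given by Theorem 6.1. It divides no $\Delta_{p'}(t^{4c})$ with $p'\neq p$, because all roots of those polynomials are $p$-adic units. $\square$

**Proof of Theorem 0.3.** Each $J_p$ is amphicheiral, so $J_p\#J_p$ is smoothly slice in a homology ball. A nonempty sum of distinct $J_p$ has Alexander polynomial $\Delta_S$. By Corollary 6.2 and 2.1(c), it is not rationally slice, even topologically. $\square$

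The obstruction is not an artifact of the ambient manifold. If $Y_p$ contains $J_p$, we may instead regard $J_p$ as a knot in $Y_p\#Y_p$, which bounds a smooth homology ball. The Alexander polynomial and the amphicheirality are unchanged.

**Proof of Theorem 0.1.** We may assume $h\ge3$. Let $K_p$ be obtained from $J_p$ by Theorem 4.1. This gives property (1).

For (2), let $K=\#_{p\in S}K_p$ with $S$ nonempty. Then $\Delta_K\Delta_S$ is a norm. Suppose $K$ is algebraically concordant to a knot $K'$ that is amphicheiral in $S^3$ or rationally slice. By 2.1, $\Delta_K\Delta_{K'}$ is a norm, and $\Delta_{K'}(t^c)$ is a norm for some $c$.

Substitute $t^{4c}$ for $t$. Every symmetric irreducible polynomial then has even exponent in $\Delta_{K'}(t^{4c})$, hence in $\Delta_K(t^{4c})$, and hence in $\Delta_S(t^{4c})$. This contradicts Corollary 6.2. $\square$

## 7 The Polynomials of Amphicheiral Knots

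We now prove Theorem 0.4. The realization is immediate from Section 3. The converse follows the outline of Hartley's argument in $S^3$: one treats periodic symmetries first and then uses the torus decomposition.

**7.1 Theorem.** *A symmetric prime $g$ of level $j$ is the Alexander polynomial of an amphicheiral knot in a homology sphere.*

**Proof.** Write $\tau=s^n$ with $n=2^j$ and $s\bar s=-1$. Then $\mathbf Q(s)=\mathbf Q(\tau)$. The element $z=s-s^{-1}$ is fixed by the involution, so $\mathbf Q(s)$ has degree two over $\mathbf Q(z)$.

Let $f$ be the primitive integral minimal polynomial of $z$, and set $F(x)=f(x-x^{-1})$. This is a primitive minimal polynomial for $s$, and $F(-x^{-1})=F(x)$.

The $n$th powers of the roots of $F$ are the roots of $g$, each occurring once. By Gauss's lemma,
$$\prod_{\zeta^n=1}F(\zeta x)=\pm x^kg(x^n)$$
for some $k$. At $x=1$ this equals $\pm1$, so Theorem 3.1 applies. $\square$

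For the converse, let $\varphi$ denote the linking number homomorphism on the first homology of a knot exterior.

**7.2 Lemma.** *Let $P$ be a knot in a homology sphere. Suppose its exterior $X$ has an orientation-reversing diffeomorphism $r$ of order $n=2^j$ that preserves $\varphi$. Let $\tilde r$ be a lift to the infinite cyclic cover, and write $\tilde r^{\,n}=t^k$.*

1. *If $k$ is odd, every symmetric prime of odd exponent in $\Delta_P$ has level $j$.*
2. *If $n=2$ and $k$ is even, $\Delta_P$ is a norm.*

**Proof.** The space $A=H^1(\tilde X,\partial\tilde X;\mathbf Q)$ carries Milnor's nonsingular skew-symmetric form [M]. The deck transformation $t$ is an isometry with characteristic polynomial $\Delta_P$. The map $\tilde r$ commutes with $t$. It reverses orientation and preserves the two ends of the cover, so it multiplies the form by $-1$.

In case (2), choose the lift so that $\tilde r^2=1$. Its two eigenspaces are isotropic, $t$-invariant and dual to each other. Hence $\Delta_P$ is a norm.

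In case (1), choose integers $b,e$ with $bk+en=1$, and put $u=\tilde r^{\,b}t^e$. Then $u^n=t$. Since $b$ is odd, $u$ multiplies the form by $-1$. Its eigenvalues, with multiplicities, are therefore invariant under $s\mapsto-s^{-1}$.

Let $g$ have odd exponent in $\Delta_P$. Consider the irreducible factors of the characteristic polynomial of $u$ having a root $s$ with $g(s^n)=0$. Each occurrence of such a factor contributes $[\mathbf Q(s):\mathbf Q(s^n)]$ to the exponent of $g$. This degree is a power of 2, because the splitting field of $x^n-s^n$ over $\mathbf Q(s^n)$ has 2-power degree.

The substitution $s\mapsto-s^{-1}$ permutes these factors and preserves their contributions. As the total is odd, some factor is invariant and has $\mathbf Q(s)=\mathbf Q(s^n)$. For that factor, $s\mapsto -s^{-1}$ is a field automorphism inverting $\tau=s^n$. So $s\bar s=-1$, and $g$ has level $j$. $\square$

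**7.3 Lemma.** *Suppose $g$ and $g'$ are symmetric primes, $w$ is odd, and $g$ divides $g'(t^w)$. If $g'$ has level $j$, so does $g$.*

**Proof.** Let $\tau$ be a root of $g$. Write $\tau^w=s^{2^j}$, with $s\in\mathbf Q(\tau^w)$ and $s\bar s=-1$. Choose $a,b$ with $a2^j+bw=1$; then $b$ is odd. The element $\tau^as^b$ has norm $-1$, and its $2^j$th power is $\tau$. $\square$

**Proof of Theorem 0.4.** It remains to prove necessity. Let $J\subset Y$ be amphicheiral, with symmetry $r$ and exterior $X$, and let $g$ have odd exponent in $\Delta_J$.

By uniqueness of prime decomposition, we may discard homology sphere summands and assume that $X$ is irreducible. We use induction on the number of tori in its JSJ decomposition, which $r$ may be assumed to preserve.

Let $Z$ be the piece containing $\partial X$. Its other boundary tori $T_l$ bound submanifolds $X_l$. Each $X_l$ is the exterior of a knot $J_l$ in a homology sphere. The longitude $\lambda_l$ is null-homologous in $X_l$, and the meridian $\mu_l$ is null-homologous in $Y-X_l$.

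Replace each $X_l$ by a solid torus with meridian $\lambda_l$ and core $\eta_l$. This turns $J$ into a knot $P$ in a homology sphere $Y'$. Put $w_l=\varphi(\mu_l)=\operatorname{lk}(P,\eta_l)$. The splicing formula [EN] gives
$$\Delta_J(t)\doteq\Delta_P(t)\prod_l\Delta_{J_l}(t^{w_l}).$$

The map $r$ permutes these data and induces an amphicheiral symmetry of $P$. After replacing $r$ by an odd power, its orbits on the set of $X_l$ have 2-power length. Each orbit of even length contributes a square to the product. So one of the following holds.

(i) The prime $g$ has odd exponent in $\Delta_P$.

(ii) The prime $g$ has odd exponent in $\Delta_{J_l}(t^{w_l})$, for some $r$-invariant $X_l$ with $w_l\ne0$.

In case (ii), $r$ preserves $\mu_l$, since it preserves $\varphi$. Hence $J_l$ is amphicheiral. Moreover $g$ divides $g'(t^{w_l})$ for a symmetric prime $g'$ of odd exponent in $\Delta_{J_l}$. By induction and Lemma 7.3, it is enough in this case to prove that $w_l$ is odd.

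By geometrization, $Z$ is Seifert fibered or hyperbolic.

*Suppose $Z$ is Seifert fibered.* Then $\Delta_P$ is a product of cyclotomic polynomials [EN]. A factor of odd exponent would force a jump in the signature function of $P$. This is impossible for an amphicheiral knot, so (i) does not occur.

In case (ii), $Z$ has at least two boundary components and is not $T^2\times[0,1]$. Its fibration is therefore unique up to isotopy, and $r$ preserves the fiber slopes. On both $\partial X$ and $T_l$, the only invariant slopes are the meridian and the longitude.

If the fiber on $T_l$ is $\mu_l$, then $\varphi$ takes the nonzero value $\pm w_l$ on the fiber. The fiber on $\partial X$ must then be the meridian, and $w_l=\pm1$.

If the fiber on $T_l$ is $\lambda_l$, then $\varphi$ vanishes on the fiber, so the fiber on $\partial X$ is the longitude. Thus $P$ is isotopic in $Y'-\eta_l$ to a meridian of $\eta_l$. Again $w_l=\pm1$.

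*Suppose $Z$ is hyperbolic.* We may take $r|_Z$ to be an isometry. After passing to a further odd power, it has order $n=2^j\geq2$. It acts affinely on the boundary tori, so it extends to a periodic map of $Y'$. Define $k$ as in Lemma 7.2; it is well defined modulo $n$.

In suitable meridian and longitude coordinates on $\partial X$, the map is
$$(x,y)\mapsto(x+\alpha,-y),\qquad \alpha\in\mathbf R/\mathbf Z .$$
In case (ii) it has the same form on $T_l$, with some translation $\alpha_l$.

If $r$ rotates an invariant circle $C$ through a fraction $\beta$ of a turn, then lifting $C$ shows that $k\equiv n\beta\,\varphi(C)\pmod n$. Apply this to the circles $y=0$. We obtain $k\equiv n\alpha \pmod n$, and in case (ii) also
$$k\equiv n\alpha_l w_l\pmod n .$$

An isometry that is the identity on a cusp is the identity. Hence either $\alpha$ has order exactly $n$, or $n=2$ and $\alpha=0$.

If $\alpha$ has order $n$, then $k$ is odd. Lemma 7.2(1) settles case (i). In case (ii), $n\alpha_l$ is an integer, so the congruence shows that $w_l$ is odd.

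If $n=2$ and $\alpha=0$, then $k$ is even, and Lemma 7.2(2) excludes case (i). The orientation-reversing involution $r$ fixes a circle, so its fixed set contains a surface. By Smith theory, its fixed set in $Y'$ is a 2-sphere $S$. This sphere meets $P$ transversely in two points of opposite sign, and $r$ exchanges its two sides.

In case (ii), the invariant circle $\eta_l$ must therefore meet $S$. Since $r$ preserves the orientation of $\eta_l$ and has a fixed point on it, $r$ fixes it pointwise. Thus $\eta_l$ lies in $S$ and bounds a disk there. It follows that $|w_l|\le1$, so $w_l=\pm1$. This completes the induction. $\square$

## 8 Corollaries

**8.1 The solvable filtration.** Apply Theorem 0.1 with $h=n+2$. By 2.2, $2K_p\in\mathcal F_n$. If a nonempty sum of distinct $K_p$ were congruent modulo $\mathcal F_n$ to an amphicheiral knot, the two would be algebraically concordant. Theorem 0.1 excludes this. In particular, the sum is not congruent to the unknot. Corollary 0.2 follows.

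**8.2 Polynomial conditions.** Theorems 7.1 and 4.1 combine to give the following limit on obstructions of the kind found in [LN].

**8.3 Corollary.** *Let $g$ be a symmetric prime of any level $j\ge1$. For every $n$, some knot $K\subset S^3$ has order 2 in $\mathcal C/\mathcal F_{n+1}$ and has $g$ as a factor of odd exponent in its Alexander polynomial.*

By Theorem 6.1, for each $j\ge2$ there are infinitely many symmetric primes of level $j$ and of no other level. None of them satisfies Hartley's condition.

**8.4 Gordon's question in $\mathcal C$.** Suppose that some $J_p$ is concordant to a knot $K\subset S^3$ in a simply connected homology cobordism. The proof of Theorem 4.1, with an embedded annulus in place of the tower, shows that $K\#K$ is topologically slice. The proof of Theorem 0.1 shows that $K$ is not concordant to an amphicheiral knot. We conclude:

**8.5 Corollary.** *Either the topological concordance group has an element of order 2 containing no amphicheiral knot, or none of the knots $J_p$ is concordant to a knot in $S^3$ in a simply connected homology cobordism.*

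Thus an affirmative answer to Gordon's question must distinguish the knots $J_p$ from all knots in $S^3$. By Theorem 2.3, no single term of the Whitney tower filtration does so.
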